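\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\title{Exit problems associated with arbitrary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
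\maketitle

\begin{abstract}
We find the joint law of the time and place at which Brownian motion leaves the fundamental domain of any finitely generated reflection group, whether finite, affine or hyperbolic. The formula is a finite signed sum, and it holds for every continuous strong Markov process invariant under the group. For every alcove it gives the law of the Brownian exit time in terms of one-dimensional exit densities. We also determine the alcoves whose survival probability is a sum of products of one-dimensional factors, and the least number of products needed. In types $\wt E_6$, $\wt E_7$, $\wt E_8$ this number is $135$, $135$, $2025$.
\end{abstract}

\section{Introduction}

Let a Brownian motion start at $x\in(0,1)$, let $T_k$ be its hitting time of $k\in\Z$, and put $T=T_0\wedge T_1$. Repeated reflection gives
\begin{equation}\label{interval}
\PP_x(T\le t)=\sum_{k\ge0}(-1)^k\left[\PP_x(T_{-k}\le t)+\PP_x(T_{k+1}\le t)\right].
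\end{equation}
The interval is a fundamental domain for the infinite dihedral group, and the sum runs over the mirrors of that group. For other reflection groups the method of images gives the killed transition density \cite{GZ,Gr}, but this must still be integrated over the domain. Doumerc and O'Connell \cite{DO} showed how to avoid the integration for chambers of finite groups, and Doumerc and Moriarty \cite{DM} did so for alcoves. Their formulas have the shape
\begin{equation}\label{old}
\PP_x(T>t)=\sum_{A}\ep_A\,\PP_x(T_A>t),
\end{equation}
where $\ep_A=\pm1$ and the $T_A$ are exit times from simpler domains. They rest on a `consistent' set of roots, which has to be found type by type. Such sets are given in \cite{DM} for $\wt A_{k-1}$ with $k$ even and for $\wt B_k$, $\wt C_k$, $\wt D_k$, $\wt G_2$. A separate series, assumed to converge, deals with $\wt A_{k-1}$ for odd $k$. The types $\wt E_6,\wt E_7,\wt E_8$ are not treated, and the set proposed for $\wt F_4$ is not consistent (see section \ref{sF}).

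Our aim is a formula which needs no hypothesis on the group and which also gives the exit position. The following special case shows its form. Let $F=\{0<y_2<y_1<1\}$. Reflections in the sides of this triangle tile the plane, and we write $\varpi:\R^2\to\overline F$ for the folding map. The triangle lies in the two squares
\[
Q=(0,1)^2,\qquad Q'=\{0<y_1-y_2<2,\ 0<y_1+y_2<2\}.
\]
Give the sign $\ep_e=1$ to the bottom and right sides of $Q$ and to the two sides of $Q'$ parallel to the hypotenuse of $F$. Give the sign $\ep_e=-1$ to the other four sides.

\begin{proposition}\label{triangle}
Let $X$ be planar Brownian motion started at $x\in F$, and let $T$ be its exit time from $F$. For each of the eight sides $e$, let $U_e$ be the exit time from the square to which $e$ belongs. Then for bounded Borel $f$,
\[
\EE_x f(T,X_T)=\sum_e\ep_e\,\EE_x\big[f(U_e,\varpi X_{U_e});\ X_{U_e}\in e\big].
\]
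\end{proposition}

The general result, Theorem \ref{main}, is an inclusion--exclusion formula over families of mutually perpendicular walls, with signs that depend on the order in which the walls are hit. It holds for every Coxeter group of finite rank. The order is irrelevant when no dihedral angle has the form $\pi/4k$ (Theorem \ref{unordered}). For alcoves this gives a uniform product formula in types $\wt A,\wt D,\wt E,\wt G_2$ (Theorem \ref{product}). Theorem \ref{sharp} shows that this formula cannot be shortened, and that the remaining types have no formula with one-dimensional factors.

The closest work besides \cite{DO,DM} concerns finite groups. Herb's theory of $2$-structures \cite{He}, extended to all finite Coxeter groups by Ehrenborg, Morel and Readdy \cite{EMR}, writes the sign of a chamber as a signed sum of products of signs for subsystems of rank at most two. With the reflection principle this yields \eqref{old} for every finite group, so we do not claim that case of \eqref{old} as new. Maximal orthogonal sets of roots in $E_7$ and $E_8$ are studied combinatorially by Green and Xu \cite{GX}.

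Our proofs borrow several ideas. Cancellation by a simple reflection at the exit time comes from \cite{DO}, and passage to the roots orthogonal to a given root is the induction used in \cite{He,EMR}. The pairing of involutions in Lemma \ref{euler} is due to Richardson and Springer \cite{RS}; see also \cite{Hu}. Our sum is finite because of a theorem of Brink and Howlett \cite{BH}.

Section \ref{s2} fixes the geometric notation and section \ref{s3} states the results. Section \ref{s4} works out the individual types, and the proofs are in section \ref{s5}.

\section{The geometric setting}\label{s2}

\subsection{Coxeter groups and chambers}

For standard facts we refer to \cite{Hum,Da}. Let $(W,S)$ be a Coxeter system with $n=|S|<\infty$, length function $\ell$ and set of reflections $R$. Write $m_{ss'}$ for the order of $ss'$. Let $\Sigma=\Sigma^+\cup(-\Sigma^+)$ be the root system of the geometric representation, and let $a_r\in\Sigma^+$ be the root of $r\in R$. Orthogonality refers to the invariant bilinear form. Two distinct reflections commute exactly when their roots are orthogonal.

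The length $\ell(w)$ is the number of positive roots which $w$ makes negative, and $s\in S$ permutes $\Sigma^+\setminus\{a_s\}$. For $J\subset S$, the roots in the span of $\{a_s:s\in J\}$ form the root system $\Sigma_J$ of $W_J=\langle J\rangle$. An element of $W_J$ changes the sign of no root outside $\Sigma_J$.

We let $W$ act by homeomorphisms on a separable metric space $M$, and call $H_r=\{y\in M:ry=y\}$ the wall of $r\in R$. The action is that of a reflection group with chamber $F$, in the following usual sense.
\begin{itemize}
\item The walls form a locally finite family, $F$ is a component of the complement of their union, and each orbit meets $\overline F$ exactly once.
\item The stabiliser of each point of $\overline F$ is a finite group $W_J$.
\item $M\setminus H_r$ is the disjoint union of two open sets $H_r^\pm$, and $wF\subset H_r^\pm$ according as $w^{-1}a_r\in\pm\Sigma^+$.
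\end{itemize}
This covers the discrete reflection groups of Euclidean, spherical and hyperbolic space whose chamber has finitely many sides. Every $(W,S)$ has such an action, for example on the interior of its Tits cone.

\subsection{Affine Weyl groups and alcoves}

Let $\Phi$ be an irreducible reduced crystallographic root system in a Euclidean space $V$, with positive system $\Phi^+$, coroots $\al^\vee=2\al/|\al|^2$ and Coxeter number $h$. For $\al\in\Phi^+$ and $k\in\Z$, let $r(\al,k)$ be the reflection in the hyperplane $\ip\al y=k$. These are the reflections of the affine Weyl group, which acts on $M=V$. Its chamber is the alcove
\[
\cA=\{y\in V:0<\ip\al y<1\text{ for all }\al\in\Phi^+\}.
\]
Two distinct reflections commute if and only if their walls are perpendicular. Their product has infinite order if and only if their walls are parallel.

\subsection{Involutions and elementary reflections}\label{sinv}

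For $z\in W$ with $z^2=1$, let $E(z)$ be its $(-1)$-eigenspace in the geometric representation, and put
\[
|z|=\dim E(z),\qquad R(z)=\{r\in R:a_r\in E(z)\}.
\]
An involution always means such an element other than $1$. We use two published results.

By Richardson's theorem \cite{Ri}, every involution is conjugate to an element of a finite group $W_K$ which acts as $-1$ on the span of $\Sigma_K$. Hence $E(z)$ has a basis of orthogonal roots, and $z$ is the product of the corresponding reflections. In particular, $z$ fixes a vector if and only if that vector is orthogonal to $E(z)$.

A reflection $r$ dominates a reflection $q\ne r$ if $wa_r<0$ implies $wa_q<0$ for all $w\in W$. A reflection which dominates no other is called elementary. Brink and Howlett \cite{BH} proved that $qr$ has infinite order whenever $r$ dominates $q$, and that there are only finitely many elementary reflections.

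\section{Background and main results}\label{s3}

\subsection{Flags and signs}

If $\Psi=-\Psi$ is a set of roots stable under $w$, we write $\Psi^+=\Psi\cap\Sigma^+$ and
\[
\ell_\Psi(w)=\#\{a\in\Psi^+:wa<0\}.
\]

\begin{definition}
A \textbf{flag} is a sequence $\bz=(z_1,\dots,z_p)$ of involutions, with $p\ge0$, such that the spaces $E(z_i)$ are mutually orthogonal. Let $\Psi_i$ be the set of roots orthogonal to $E(z_1),\dots,E(z_{i-1})$, so that $\Psi_1=\Sigma$. We set
\[
|\bz|=\sum_{i=1}^p|z_i|,\qquad \ep_\bz=\prod_{i=1}^p(-1)^{(\ell_{\Psi_i}(z_i)-|z_i|)/2}.
\]
\end{definition}

Note that $|\bz|\le n$. The exponents are integers. Indeed, the map $a\mapsto-z_ia$ pairs off the roots counted by $\ell_{\Psi_i}(z_i)$, apart from those in $E(z_i)$, and it does the same for $\ell(z_i)$. Hence $\ell_{\Psi_i}(z_i)\equiv\ell(z_i)\equiv|z_i|\pmod 2$.

The most important flags are the sequences $\br=(r_1,\dots,r_p)$ of distinct commuting reflections. For these $|\br|=p$, and $\ell_{\Psi_i}(r_i)$ counts the walls which separate $F$ from $r_iF$ and are perpendicular to $H_{r_1},\dots,H_{r_{i-1}}$.

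\subsection{Reflectability and exit times}

As in \cite{DM}, an $M$-valued process $X$ is \textbf{reflectable} if it is strong Markov, has continuous paths, and the law of $wX$ under $\PP_x$ is the law of $X$ under $\PP_{wx}$ for all $w$ and $x$. We always start $X$ at a point $x\in F$.

Let $T_r$ be the hitting time of $H_r$. Then $T=\min_rT_r$ is the exit time from $F$. We also use the censored times
\[
\tau_r=\begin{cases}T_r&\text{if $T_r<T_q$ for all $q\in R$ such that $qr$ has infinite order,}\\ \infty&\text{otherwise.}\end{cases}
\]
For an involution $z$, let $\tau_z$ be the common value of the $\tau_r$, $r\in R(z)$, if these are all equal, and let $\tau_z=\infty$ otherwise. Define $T_z$ from the $T_r$ in the same way.

If $W$ is finite then $\tau_r=T_r$. In the affine case write $\tau_{\al,k}=\tau_{r(\al,k)}$. This time is infinite unless $k\in\{0,1\}$. For these two values it is the time at which $\ip\al X$ leaves $(0,1)$ if the exit is at $k$, and it is infinite otherwise.

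We call $X$ \textbf{generic} if $\PP_x(T_q=T_r<\infty)=0$ for all distinct commuting reflections $q,r$. Brownian motion in Euclidean, spherical or hyperbolic space is reflectable. It is also generic, since subspaces of codimension two are polar.

\subsection{Main results}

\begin{theorem}\label{main}
Let $(W,S)$ be any Coxeter system of finite rank $n$, let $X$ be reflectable, and let $x\in F$. Let $f:[0,\infty)\times M\to\R$ be bounded, Borel and $W$-invariant in its second variable.

(i) We have
\begin{equation}\label{law}
\EE_x[f(T,X_T);\,T<\infty]=\sum_{\bz\ne\emptyset}(-1)^{|\bz|-1}\ep_\bz\,
\EE_x\big[f(\tau_{z_1},X_{\tau_{z_1}});\ \tau_{z_p}<\dots<\tau_{z_1}<\infty\big].
\end{equation}
The terms vanish outside a finite set of flags which depends only on $(W,S)$. In particular,
\begin{equation}\label{surv}
\PP_x(T>t)=\sum_{\bz}(-1)^{|\bz|}\ep_\bz\,\PP_x(\tau_{z_p}<\dots<\tau_{z_1}\le t),
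\end{equation}
where the empty flag contributes $1$.

(ii) Let $N_t$ be the number of walls hit by time $t$. Suppose that $\EE_x[N_t^n]<\infty$ and that $f(u,\cdot)=0$ for $u>t$. Then \eqref{law} and \eqref{surv} also hold with $T_z$ in place of $\tau_z$, and the series converge absolutely. The moment condition holds for Brownian motion in Euclidean, spherical and hyperbolic space.

(iii) If $X$ is generic, only flags of reflections contribute to these sums.
\end{theorem}

Since $\overline F$ meets each orbit once, \eqref{law} determines the joint law of $T$ and $X_T$. For $\wt A_1$, part (ii) gives \eqref{interval}.

The other flags are needed when $X$ is not generic. In type $B_2$, let $X$ move radially to the origin at unit speed and stop there. The contributions of the flags of reflections sum to zero, and the whole right side of \eqref{law} comes from the involution $-1$.

\subsubsection{The `orthogonal' case}

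\begin{theorem}\label{unordered}
Suppose that no finite $m_{ss'}$ is divisible by $4$. Then the sign of a flag of reflections depends only on the underlying set $O$; call it $\ep_O$. For every reflectable $X$ and $x\in F$,
\begin{equation}\label{incl}
\PP_x(T>t)=\sum_O(-1)^{|O|}\ep_O\,\PP_x(\tau_r\le t\text{ for all }r\in O),
\end{equation}
where $O$ runs over all sets of commuting reflections. If $\EE_x[N_t^n]<\infty$, we may replace $\tau_r$ by $T_r$.
\end{theorem}

An affine Weyl group satisfies this hypothesis exactly when $\Phi$ has type $A$, $D$, $E$ or $G_2$. For an orthogonal set $C\subset\Phi^+$, let $\ep_C$ be the sign of $\{r(\al,0):\al\in C\}$. Let $\cI$ be the collection of maximal orthogonal subsets of $\Phi^+$, and put
\[
Z_\al=1-\one_{\{\tau_{\al,0}\le t\}}-(-1)^h\,\one_{\{\tau_{\al,1}\le t\}}.
\]

\begin{theorem}\label{product}
Let $\Phi$ have type $A$, $D$, $E$ or $G_2$. For every reflectable $X$ and $x\in\cA$,
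\begin{equation}\label{prod}
\PP_x(T>t)=\sum_{A\in\cI}\ep_A\,\EE_x\Big[\prod_{\al\in A}Z_\al\Big].
\end{equation}
\end{theorem}

The number $h$ is even except for $A_{k-1}$ with $k$ odd. When $h$ is even, $Z_\al$ is the indicator that $\ip\al X$ stays in $(0,1)$ up to time $t$. Thus \eqref{prod} has the form \eqref{old}, with boxes as the simpler domains.

Now let $X$ be standard Brownian motion in $V$, let $d=\dim V$, and fix $t>0$. By a \textbf{product term} we mean a function
\[
x\mapsto\prod_{i=1}^d\EE_x\big[g_i(\ip{v_i}{X_t})\big].
\]
Here $(v_i)$ is an orthonormal basis of $V$, and each $g_i:\R\to\R$ has polynomial growth and is continuous apart from a locally finite set of jumps. By the one-dimensional reflection principle, the survival probability in any box containing $\cA$ is a product term. So is each summand in \eqref{prod}. For odd $h$ this follows from $\EE_xZ_\al=\EE_x[2\lfloor\ip\al{X_t}\rfloor+1]$, obtained by reflecting $\ip\al X$ when it leaves $(0,1)$.

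\begin{theorem}\label{sharp}
Suppose that, for some $t>0$, the function $x\mapsto\PP_x(T>t)$ on $\cA$ is a sum of $N$ product terms. Then $\Phi$ has type $A$, $D$, $E$ or $G_2$, and $N\ge|\cI|$. More precisely, for each $A\in\cI$, one of the terms has a basis containing a multiple of every root in $A$.
\end{theorem}

\subsection{Applications}

For Brownian motion in $V$, the times $\tau_{\al,k}$ belonging to orthogonal roots are independent. For $k\in\{0,1\}$ the time $\tau_{\al,k}$ has the classical defective density
\[
\rho_{r(\al,k)}(u)=\pi|\al|^2\sum_{j\ge1}j\sin\big(j\pi|\ip\al x-k|\big)\,e^{-j^2\pi^2|\al|^2u/2}.
\]
Theorem \ref{main} therefore gives, for the alcove of \emph{every} type,
\begin{align}
\PP_x(T>t)&=\sum_{\br}(-1)^p\ep_\br\int_{0<u_p<\dots<u_1\le t}\ \prod_{i=1}^p\rho_{r_i}(u_i)\,du,\label{iter}\\
\EE_x(T)&=\sum_{\br\ne\emptyset}(-1)^{p-1}\ep_\br\int_{0<u_p<\dots<u_1}u_1\prod_{i=1}^p\rho_{r_i}(u_i)\,du.\nonumber
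\end{align}
Both sums are finite. They run over the flags $\br=(r_1,\dots,r_p)$ of reflections $r(\al,k)$ with $k\in\{0,1\}$. The second formula follows from \eqref{law} by taking $f(u,y)=u\wedge L$ and letting $L\to\infty$.

\section{Application to the different type cases}\label{s4}

\subsection{The $\wt A$, $\wt D$ and $\wt G_2$ cases}

In types $A_{k-1}$ and $D_k$ the set $\cI$ is indexed by the partitions of $\{1,\dots,k\}$ into pairs and at most one singleton. In type $G_2$ it has three elements. For Brownian motion, \eqref{prod} recovers the formulas of \cite{DM}, and Theorem \ref{sharp} shows that they have the fewest possible terms. For $\wt A_{k-1}$ with $k$ odd, \eqref{prod} is a finite formula which needs neither a convergence assumption nor independent components.

\subsection{The $\wt E_6$, $\wt E_7$ and $\wt E_8$ cases}

Normalise the roots by $|\al|^2=2$. Let $\phi(a,t)$ be the probability that a one-dimensional Brownian motion from $a$ stays in $(0,1)$ up to time $t$. For Brownian motion, \eqref{prod} reads
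\begin{equation}\label{eE}
\PP_x(T>t)=\sum_{A\in\cI}\ep_A\prod_{\al\in A}\phi(\ip\al x,2t).
\end{equation}
The roots orthogonal to a given root form a system of type $A_5$, $D_6$, $E_7$ respectively, and each of $A_5$, $D_6$ has $15$ maximal orthogonal sets. Hence the sets $A\in\cI$ have $p=4,7,8$ elements respectively, and
\[
|\cI|=\frac{36\cdot15}{4}=135,\qquad\frac{63\cdot15}{7}=135,\qquad\frac{120\cdot135}{8}=2025.
\]
In these systems the reflection in a positive root $\al$ has length $2\hgt\al-1$, where $\hgt$ denotes height. Grouping \eqref{eE} according to one root of $A$ gives
\[
\PP_x(T>t)=\frac1p\sum_{\al\in\Phi^+}(-1)^{\hgt\al-1}\,\phi(\ip\al x,2t)\,\PP_x(T^\al>t),
\]
where $T^\al$ is the exit time from the alcove of $\Phi\cap\al^\perp$. For $\wt E_6$ and $\wt E_7$ the last factor is a Pfaffian of order six, by \cite{DM}. For $\wt E_8$ one applies the expansion twice.

\subsection{The $\wt B$, $\wt C$ and $\wt F_4$ cases}\label{sF}

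Here Theorem \ref{sharp} excludes one-dimensional products, and \eqref{iter} takes their place. Formulas with two-dimensional factors are given for $\wt B_k$ and $\wt C_k$ in \cite{DM}. The set proposed for $\wt F_4$ in section 4.6 of the arXiv version of that paper fails the finiteness condition (C3) imposed there: its translates by $-j(1,1,1,1)$, $j\ge1$, are distinct sets of positive affine roots. We give a replacement.

The positive roots of $F_4$ are the long roots $e_i\pm e_j$ with $i<j$, and twelve short roots. The short ones form three orthonormal bases. These are $S_0=\{e_1,\dots,e_4\}$ and the sets $S_1$, $S_2$ of vectors $\frac12(1,\pm1,\pm1,\pm1)$ with an even, respectively odd, number of minus signs. The long roots together with $\pm S_i$ form a system of type $B_4$. Let $T^{(i)}$ be the exit time from its alcove containing $\cA$.

\begin{proposition}\label{F4}
In type $\wt F_4$, for every reflectable $X$ and $x\in\cA$,
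\[
\PP_x(T>t)=\PP_x(T^{(0)}>t)-\PP_x(T^{(1)}>t)+\PP_x(T^{(2)}>t).
\]
\end{proposition}

For Brownian motion each term is a Pfaffian of order four, by the $\wt B_4$ formula of \cite{DM}.

\subsection{The hyperbolic case}

In hyperbolic space $\tau_r$ may depend on infinitely many walls, so the explicit form of Theorem \ref{main} is the series in part (ii). Suppose that every finite $m_{ss'}$ is odd. By Richardson's theorem no two distinct reflections commute, and so for hyperbolic Brownian motion
\[
\PP_x(T\le t)=\sum_{r\in R}(-1)^{(\ell(r)-1)/2}\,\PP_x(T_r\le t).
\]
Each probability on the right is a function of $t$ and the distance from $x$ to $H_r$ alone. An example is the modular domain $\{|\operatorname{Re}\zeta|<\frac12,\ |\zeta|>1\}$, whose angles are $\pi/3,\pi/3,0$. Grabiner \cite{Gr} asked whether reflection formulas could give its hitting times. For the triangle with angles $\pi/2,\pi/3,\pi/7$, formula \eqref{incl} adds one further sum, over the right-angled vertices of the tiling.

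\section{Proofs}\label{s5}

\subsection{Properties of the signs}

Let $\Psi=-\Psi$ be a set of roots stable under $w$ and under a reflection $u$ with root $a\in\Psi^+$. Suppose that $u$ permutes $\Psi^+\setminus\{a\}$. Then $\ell_\Psi(wu)=\ell_\Psi(w)\pm1$ according as $wa$ is positive or negative. Also $\ell_\Psi(w^{-1})=\ell_\Psi(w)$.

Now let $w=z$ with $z^2=1$. If $za\ne\pm a$, then $za$ and $uza$ have the same sign, so
\begin{equation}\label{two}
\ell_\Psi(uzu)=\ell_\Psi(z)\pm2.
\end{equation}
If $za=\pm a$, then $z$ commutes with $u$, and with the same choice of sign
\begin{equation}\label{one}
\ell_\Psi(zu)=\ell_\Psi(z)\pm1,\qquad|zu|=|z|\pm1.
\end{equation}

\begin{lemma}\label{conj}
Let $s\in S$ and let $\bz$ be a flag. Suppose that $a_s$ lies in none of the spaces $E(z_i)$ and is not orthogonal to all of them. Then $\ep_{s\bz s}=-\ep_\bz$, where $s\bz s=(sz_1s,\dots,sz_ps)$.
\end{lemma}

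\begin{proof}
Let $j$ be the first index with $z_ja_s\ne a_s$. By assumption $z_ja_s\ne-a_s$ as well. Conjugation by $s$ fixes $z_1,\dots,z_{j-1}$, hence also $\Psi_1,\dots,\Psi_j$ and the first $j-1$ factors of $\ep_\bz$. Since $a_s\in\Psi_j$, equation \eqref{two} shows that the $j$th factor changes sign. For $i>j$ we have $a_s\notin\Psi_i$, so $s$ preserves the sign of every root of $\Psi_i$. Thus $\ell_{s\Psi_i}(sz_is)=\ell_{\Psi_i}(z_i)$, and the later factors are unchanged.
\end{proof}

\begin{lemma}\label{euler}
Let $W_J$ be finite. Let $\by$ be a flag, and let $\Psi$ be the set of roots orthogonal to all the spaces $E(y_i)$. Put
\[
c(\by)=\sum_z(-1)^{(\ell_\Psi(z)+|z|)/2},
\]
summed over all $z\in W_J$, including $1$, such that $z^2=1$ and $E(z)$ is orthogonal to all the $E(y_i)$. Then $c(\by)=1$ if $\Psi\cap\Sigma_J$ is empty, and $c(\by)=0$ otherwise.
\end{lemma}

\begin{proof}
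The set $\Psi'=\Psi\cap\Sigma_J$ is a finite root system; let $U$ be its reflection group. For $z$ in the sum, $E(z)$ has a basis of orthogonal roots, and these lie in $\Psi'$. So the sum runs exactly over the $z\in U$ with $z^2=1$. Since $U\subset W_J$, we have $\ell_\Psi(z)=\ell_{\Psi'}(z)$.

If $\Psi'$ is empty, only $z=1$ occurs. Otherwise choose a simple root $a$ of $\Psi'$, with reflection $u$. Pair $z$ with $zu$ if $za=\pm a$, and with $uzu$ if not. By \eqref{two} and \eqref{one}, this pairing changes $\ell_{\Psi'}(z)+|z|$ by $\pm2$, so the terms cancel.
\end{proof}

\begin{lemma}\label{swap}
If no finite $m_{ss'}$ is divisible by $4$, the sign of a flag of reflections does not depend on the order of its entries.
\end{lemma}

\begin{proof}
Let $\br'$ be obtained from $\br$ by exchanging $r_j$ and $r_{j+1}$. Conjugation by $s\in S$ either fixes both flags or, by Lemma \ref{conj}, changes both signs. Hence $\ep_\br\ep_{\br'}$ is invariant under conjugation by $W$. By Richardson's theorem we may therefore assume that the plane $E(r_jr_{j+1})$ is spanned by two simple roots $a_s,a_{s'}$, with $m=m_{ss'}$ finite and even.

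The roots in this plane belong to $\Psi_j$, and $r_j,r_{j+1}$ change the sign of no other root. Thus $\ell_{\Psi_j}(r_j)=\ell(r_j)$ and $\ell_{\Psi_{j+1}}(r_{j+1})=1$, and similarly for $\br'$. The factors in all other positions agree. Since $r_{j+1}=-r_j$ on the plane, each of its $m$ positive roots is made negative by exactly one of the two reflections. So $\ell(r_j)+\ell(r_{j+1})=m$, and $\ep_\br\ep_{\br'}=(-1)^{(m-2)/2}=1$.
\end{proof}

\subsection{Theorem \ref{main}}\label{pmain}

\textbf{Convergence.} Suppose that $r$ dominates $q$, and let $y\in H_r$. Then $y\in w\overline F\cap rw\overline F$ for some $w$. Replacing $w$ by $rw$ if necessary, we may assume $w^{-1}a_r<0$. Then $w^{-1}a_q<0$, so $wF\subset H_q^-$ and $y\notin H_q^+$. As $x\in H_q^+$ and paths are continuous, $T_q\le T_r$. Since $qr$ has infinite order, $\tau_r=\infty$.

Thus $\tau_z=\infty$ unless all the reflections in $R(z)$ are elementary. An involution is determined by $R(z)$, and a flag has at most $n$ entries. By the theorem of Brink and Howlett, only finitely many flags contribute in (i).

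For (ii), consider a flag with $T_{z_i}\le t$ for all $i$. It is determined by a list of at most $n$ walls hit by time $t$, cut into consecutive blocks. There are at most $\sum_{k\le n}(2N_t)^k$ such flags, so the series converge absolutely.

For Brownian motion let $D$ be the greatest distance from $x$ reached by time $t$. If $T_r\le t$, then $rx$ is within distance $2D$ of $x$. The points $wx$ are distinct and uniformly separated, and balls have at most exponential volume growth. Hence $N_t\le Ce^{CD}$ for some constant $C$. Since $D$ has a Gaussian tail, all moments of $N_t$ are finite.

\medskip\noindent\textbf{Reflection at the exit time.} For nonempty $J\subset S$ with $W_J$ finite, let $\Omega_J$ be the event that $T<\infty$ and $X_T$ has stabiliser $W_J$. These finitely many events partition $\{T<\infty\}$.

Fix $J$ and $s\in J$. On $\Omega_J$ put $\widehat X_u=X_u$ for $u\le T$ and $\widehat X_u=sX_u$ for $u\ge T$. Off $\Omega_J$ put $\widehat X=X$. Since $sX_T=X_T$ on $\Omega_J$, reflectability shows that $\widehat X$ has the same law as $X$. The two processes have the same exit time and the same event $\Omega_J$. No wall is hit before $T$, so on $\Omega_J$ we have, with hats denoting times for $\widehat X$,
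\begin{equation}\label{hat}
\widehat T_{szs}=T_z,\qquad\widehat\tau_{szs}=\tau_z\qquad\text{for every involution }z.
\end{equation}

On $\Omega_J$ a reflection $r\notin W_J$ has $\tau_r\ge T_r>T$. A reflection $r\in W_J$ has $\tau_r=T_r=T$, because any $q$ for which $qr$ has infinite order lies outside the finite group $W_J$. An involution $z$ is therefore of one of three kinds.
\begin{itemize}
\item[(a)] If $z\in W_J$, then $R(z)\subset W_J$ and $\tau_z=T$.
\item[(b)] If $R(z)\cap W_J=\emptyset$, then $\tau_z>T$.
\item[(c)] Otherwise $R(z)$ has elements both inside and outside $W_J$, and $\tau_z=\infty$.
\end{itemize}
The same statements hold for $T_z$.

\medskip\noindent\textbf{Cancellation.} Put $G_\emptyset=f(T,X_T)$ and, for a nonempty flag,
\[
G_\bz=f(\tau_{z_1},X_{\tau_{z_1}})\,\one_{\{\tau_{z_p}<\dots<\tau_{z_1}<\infty\}}.
\]
The latter variables vanish when $T=\infty$. So \eqref{law} will follow if we prove, for each $J$, that
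\begin{equation}\label{zero}
\sum_\bz(-1)^{|\bz|}\ep_\bz\,\EE_x[G_\bz;\Omega_J]=0.
\end{equation}

Call a flag, possibly empty, \emph{late} if all its entries are of kind (b). A flag can contribute to \eqref{zero} only if it is a late flag $\by$, or has the form $(\by,z)$ with $\by$ late and $z$ of kind (a). In the second case $G_{(\by,z)}=G_\by$ on $\Omega_J$, also when $\by$ is empty. With $\Psi$ as in Lemma \ref{euler},
\[
(-1)^{|(\by,z)|}\ep_{(\by,z)}=(-1)^{|\by|}\ep_\by\,(-1)^{(\ell_\Psi(z)+|z|)/2}.
\]
Hence the left side of \eqref{zero} equals
\[
\sum_{\by\text{ late}}c(\by)\,(-1)^{|\by|}\ep_\by\,\EE_x[G_\by;\Omega_J]
=\sum_{\by\in\mathcal Y}(-1)^{|\by|}\ep_\by\,\EE_x[G_\by;\Omega_J],
\]
where $\mathcal Y$ is the set of late flags to which no root of $\Sigma_J$ is orthogonal.

Conjugation by $s\in J$ permutes $\mathcal Y$. Each $\by\in\mathcal Y$ satisfies the hypotheses of Lemma \ref{conj}, so $\ep_{s\by s}=-\ep_\by$. By \eqref{hat} and the invariance of $f$, the value of $G_{s\by s}$ for $\widehat X$ equals that of $G_\by$ for $X$ on $\Omega_J$. Thus $\EE_x[G_{s\by s};\Omega_J]=\EE_x[G_\by;\Omega_J]$. The last sum is therefore its own negative, which proves \eqref{zero} and \eqref{law}. Taking $f(u,y)=\one_{\{u\le t\}}$ gives \eqref{surv}.

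The same argument with $T_z$ in place of $\tau_z$ proves (ii), absolute convergence justifying the rearrangements. Finally, if $|z|\ge2$ then $R(z)$ contains two distinct commuting reflections. For generic $X$ this forces $\tau_z=T_z=\infty$ almost surely, which gives (iii). \hfill$\Box$

\subsection{Proposition \ref{triangle}}

The triangle is the alcove of the root system $\{\pm e_1,\pm e_2,\frac12(\pm e_1\pm e_2)\}$. Only the eight sides of $Q$ and $Q'$ can have $\tau_r<\infty$. The reflections in $y_2=0$, $y_1=1$ and $y_1=y_2$ have length $1$. Those in $y_1=0$, $y_2=1$, $y_1+y_2=0$ and $y_1+y_2=2$ have length $3$, and that in $y_1-y_2=2$ has length $5$. This gives the stated signs.

Let $r$ correspond to a side $e$, and let $q,q'$ correspond to the two sides perpendicular to it. Then $\ep_{(r,q)}=\ep_{(r,q')}=\ep_e$. The flags beginning with $r$ therefore enter \eqref{law} with total weight
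\[
\ep_e\big(\one_{\{\tau_r<\infty\}}-\one_{\{\tau_q<\tau_r<\infty\}}-\one_{\{\tau_{q'}<\tau_r<\infty\}}\big).
\]
Almost surely this equals $\ep_e\one_{\{X_{U_e}\in e\}}$, and $\tau_r=U_e$ on that event. Apply Theorem \ref{main} to $f(u,\varpi y)$. \hfill$\Box$

\subsection{Theorem \ref{unordered}}

The sign $\ep_O$ is well defined by Lemma \ref{swap}, and convergence follows as in section \ref{pmain}. On $\{T>t\}$ only $O=\emptyset$ contributes to \eqref{incl}. It remains to show that the total contribution of each event $\Omega_J\cap\{T\le t\}$ is zero. Fix $s\in J$.

The sets whose elements all commute with $s$ fall into pairs $O$, $O\cup\{s\}$ with $s\notin O$. Listing $s$ last shows that $\ep_{O\cup\{s\}}=\ep_O$, since $s$ makes only one positive root negative. Also $\tau_s=T\le t$ on our event. So the two terms of each pair cancel.

The remaining sets are permuted by $O\mapsto sOs$. This map reverses the sign by Lemma \ref{conj}, and preserves the probability by \eqref{hat}. So these sets also contribute zero. The argument for the times $T_r$ is identical. \hfill$\Box$

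\subsection{Theorem \ref{product}}

\begin{lemma}\label{sides}
Let $C\subset\Phi^+$ be orthogonal and let $O=\{r(\al,k_\al):\al\in C\}$ with $k_\al\in\{0,1\}$. Then $\ep_O=(-1)^{h\sum k_\al}\ep_C$.
\end{lemma}

\begin{proof}
We change one $k_\al$ at a time, listing the corresponding reflection first. The walls of $r(\al,0)$ and $r(\al,1)$ are perpendicular to the same walls, so only the first factor of the sign is affected. It is multiplied by $(-1)^{(L-2)/2}$, where $L=\ell(r(\al,0))+\ell(r(\al,1))$.

A point $y\in\cA$ lies on the segment from $y_0=r(\al,0)y$ to $r(\al,1)y=y_0+\al^\vee$. Hence $L$ is the number of walls crossed by this segment:
\[
L=\sum_{\beta\in\Phi^+}|\ip\beta{\al^\vee}|.
\]
In types $A,D,E$ we have $\sum_{\beta\in\Phi^+}\ip\beta{\al^\vee}^2=2h$, and $\ip\beta{\al^\vee}\in\{0,\pm1\}$ for $\beta\ne\al$. So $L=2h-2$. In type $G_2$, where $h=6$, we find $L=6$ for long $\al$ and $L=10$ for short $\al$. In every case $(-1)^{(L-2)/2}=(-1)^h$.
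\end{proof}

The next identity is of the same kind as the sums of signs in \cite{DO,He,EMR}.

\begin{lemma}\label{sumsigns}
For every orthogonal $C\subset\Phi^+$ we have $\sum_{A\in\cI,\,A\supset C}\ep_A=\ep_C$.
\end{lemma}

\begin{proof}
The finite Weyl group is a standard parabolic subgroup of the affine one, so these signs may be computed in $\Phi$. Listing $C$ first shows that $\ep_A$ is $\ep_C$ times the sign of $A\setminus C$ computed in $\Phi\cap C^\perp$. Moreover $A\setminus C$ runs over the maximal orthogonal sets of positive roots of that system. So it suffices to prove $\sum_A\ep_A=1$ for every root system, possibly reducible or empty, with components of type $A,D,E,G_2$.

We use induction on the rank, the empty system being trivial. Let $\al$ be a simple root. A maximal set which does not contain $\al$ is not orthogonal to $\al$. By Lemma \ref{conj}, such sets cancel under the reflection in $\al$. The sets containing $\al$ give the corresponding sum for $\Phi\cap\al^\perp$, which is $1$.
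\end{proof}

\textbf{Proof of Theorem \ref{product}.} Only the sets $O$ of Lemma \ref{sides} contribute to \eqref{incl}. Summing over the $k_\al$ and then using Lemma \ref{sumsigns}, we obtain
\[
\PP_x(T>t)=\sum_C\ep_C\,\EE_x\prod_{\al\in C}(Z_\al-1)
=\sum_{A\in\cI}\ep_A\,\EE_x\sum_{C\subset A}\prod_{\al\in C}(Z_\al-1).
\]
The inner sum is $\prod_{\al\in A}Z_\al$. \hfill$\Box$

\subsection{Theorem \ref{sharp}}

Define
\[
\sigma(y)=\sgn\prod_{\al\in\Phi^+}\sin\pi\ip\al y.
\]
This function equals $(-1)^{\ell(w)}$ on $w\cA$ and vanishes on the walls. For reflectable $X$, the reflection of section \ref{pmain} changes the sign of $\sigma(X_t)$ on $\Omega_J\cap\{T\le t\}$. This gives the familiar identity
\begin{equation}\label{images}
\PP_x(T>t)=\EE_x\,\sigma(X_t),\qquad x\in\cA.
\end{equation}

Now let $X$ be Brownian motion. A product term equals $\EE_x\Gamma(X_t)$, where $\Gamma(y)=\prod_ig_i(\ip{v_i}y)$. By hypothesis, then, $\sigma-\sum_{j=1}^N\Gamma_j$ has zero convolution with the Gaussian kernel on $\cA$, for suitable functions $\Gamma_j$ of this form. The convolution is real analytic, so it vanishes on $V$. Taking Fourier transforms of tempered distributions gives $\sigma=\sum_j\Gamma_j$ almost everywhere. By continuity this equality holds at every point outside a locally finite union of hyperplanes.

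We compare iterated jumps at the origin. For an ordered orthonormal basis $\be=(e_1,\dots,e_d)$, an integer $p\le d$, and $K$ equal to $\sigma$ or to some $\Gamma_j$, put
\begin{align*}
K[\be]&=\lim_{\delta\downarrow0}K(\delta^de_1+\delta^{d-1}e_2+\dots+\delta e_d),\\
\Delta_\be K&=\sum_{\eta\in\{\pm1\}^p}\eta_1\cdots\eta_p\,K[\eta_1e_1,\dots,\eta_pe_p,e_{p+1},\dots,e_d].
\end{align*}
The curve in the first line avoids any given hyperplane for small $\delta$. So the limits exist, and $\Delta_\be\sigma=\sum_j\Delta_\be\Gamma_j$. We need two observations.

First, if $e_1,\dots,e_p$ are multiples of roots, then $\sigma$ is odd under the reflection in each of them. Hence $\Delta_\be\sigma=2^p\sigma[\be]\ne0$.

Second, if $\Delta_\be\Gamma\ne0$, then the basis $(v_i)$ of $\Gamma$ contains $e_1,\dots,e_p$ up to sign. To see this, let $k(i)$ be the largest $k$ with $\ip{v_i}{e_k}\ne0$. Then $\Gamma[\be]=\prod_ig_i(0\pm)$, where the $i$th sign is that of $\ip{v_i}{e_{k(i)}}$. If some $k\le p$ is not among the $k(i)$, these limits do not depend on $\eta_k$, and $\Delta_\be\Gamma=0$. So for each $k\le p$ there is an $i$ with $k(i)=k$, and this $v_i$ lies in the span of $e_1,\dots,e_k$. Orthogonality and induction on $k$ give $v_i=\pm e_k$.

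Take $e_1,\dots,e_p$ along the roots of $A\in\cI$. By the two observations, the basis of some $\Gamma_j$ contains a multiple of every root of $A$. The positive roots parallel to the vectors of one basis form an orthogonal set, so that basis cannot serve two different maximal sets. Hence $N\ge|\cI|$.

Finally, suppose that $\Phi$ has type $B$, $C$ or $F_4$, so that it contains a subsystem of type $B_2$. Take $p=2$, with $e_1,e_2$ along two orthogonal roots of this subsystem. Let $\be'$ be $\be$ with $e_1$ and $e_2$ exchanged. The exchange is effected by a reflection in $W$, so
\[
\Delta_{\be'}\sigma=-\Delta_\be\sigma\ne0.
\]
On the other hand $\Delta_{\be'}\Gamma_j=\Delta_\be\Gamma_j$ for every $j$. Indeed, if either is nonzero we may take $v_1=e_1$ and $v_2=e_2$. Both then equal the product of the jumps of $g_1$ and $g_2$ at $0$ with the same one-sided limits of $g_3,\dots,g_d$. Summing over $j$ gives a contradiction. \hfill$\Box$

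\subsection{Proposition \ref{F4}}

Let $\Pi_i(y)=\prod_{\gamma\in S_i}\sin\pi\ip\gamma y$. With $\xi_\pm=\cos\pi(y_1\pm y_2)$ and $\zeta_\pm=\cos\pi(y_3\pm y_4)$, the formula for a product of two sines gives
\begin{align*}
4\Pi_0&=(\xi_--\xi_+)(\zeta_--\zeta_+),\\
4\Pi_1&=(\zeta_+-\xi_+)(\zeta_--\xi_-),\\
4\Pi_2&=(\zeta_--\xi_+)(\zeta_+-\xi_-).
\end{align*}
Expanding shows that $\Pi_1=\Pi_0+\Pi_2$. Any three real numbers related in this way satisfy
\[
\sgn(\Pi_0\Pi_1\Pi_2)=\sgn\Pi_0-\sgn\Pi_1+\sgn\Pi_2.
\]
Multiply by the sign of the product of $\sin\pi\ip\al y$ over the long positive roots. The result is $\sigma=\sigma^{(0)}-\sigma^{(1)}+\sigma^{(2)}$, where $\sigma^{(i)}$ is the function $\sigma$ for the $i$th system of type $B_4$. The process $X$ is reflectable for each of the three subgroups. Applying \eqref{images} to all four functions completes the proof. \hfill$\Box$

\end{document}
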